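\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\title{Kolmogorov widths of intersections of Besov classes with dominating mixed smoothness: critical cases and arbitrary smoothness vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\om}{\overline{m}}
\newcommand{\oa}{\overline{\alpha}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\renewcommand{\thetrma}{\Alph{trma}}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Sta}{Proposition}
\theoremstyle{definition}
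\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\begin{document}
\maketitle

\begin{abstract}
We find the order of the Kolmogorov widths of an intersection of finitely many Besov classes $SB^{\overline r_j}_{p_j,\theta_j}(\T^d)$ with dominating mixed smoothness in the space $B^{\overline l}_{q,\sigma}(\T^d)$ for $2\le q<\infty$, $1\le\sigma\le\infty$. The smoothness vectors are arbitrary, and no general position is assumed. The order is $n^{-\alpha}((\log n)^{\mu}(\log\log n)^{\nu})^{\beta}$, where all four exponents are determined by one linear program. The same formula holds for $1\le q<2$ if $\sigma\le q$ or if all $p_j$ exceed $q$.
\end{abstract}

\section{Introduction}

Vasil'eva \cite{vas26} recently estimated the Kolmogorov widths of an intersection of periodic Besov classes with dominating mixed smoothness in the space $B^{\overline l}_{q,\sigma}(\T^d)$. Her theorems require $2<q,\sigma<\infty$, smoothness vectors with equal coordinates, and several conditions of general position, which exclude critical values of the smoothness. We solve this problem for $2\le q<\infty$, $1\le\sigma\le\infty$ without such restrictions, and also for a large part of the range $q<2$. At the critical values additional powers of $\log n$ or $\log\log n$ appear, and we find them exactly.

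Let us fix the notation. For $\om\in\R_+^d$ we write $m=m_1+\dots+m_d$. Further, $\log=\log_2$, $a_+=\max\{a,0\}$ and $1/p+1/p'=1$. The constants $c,C>0$ and the constants in $\lesssim$, $\asymp$ depend only on the parameters of the classes and of the space. Scalars are real; complex scalars change $n$ by a factor of at most two.

Take a smooth $\eta_0:\R\to[0,1]$ which is equal to $1$ on $[-1,1]$ and vanishes outside $[-3/2,3/2]$. For $k\in\N$ put $\eta_k(t)=\eta_0(2^{-k}t)-\eta_0(2^{1-k}t)$. For $\om\in\Z_+^d$ let $\Delta_{\om}$ be the Fourier multiplier on $\T^d$ with the symbol $\prod_i\eta_{m_i}(\xi_i)$.

\begin{Def}
Let $\overline r\in(0,\infty)^d$, $1\le p,\theta\le\infty$. The space $B^{\overline r}_{p,\theta}(\T^d)$ consists of the functions $f\in L_p(\T^d)$ with finite norm
$\|(2^{(\overline r,\om)}\|\Delta_{\om}f\|_{L_p(\T^d)})_{\om\in\Z_+^d}\|_{l_\theta}$.
Its unit ball is the class $SB^{\overline r}_{p,\theta}(\T^d)$.
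\end{Def}

For a vector indexed by a finite set, $\|\cdot\|_{L_p}$ is the norm with respect to the uniform probability measure, and $\|\cdot\|_{l_p}$ is the norm with respect to the counting measure.

\begin{trma}\label{wav}
{\rm (see \cite[Theorem 3.1]{baz}, \cite[\S1]{vas26}).} There are sets $J_{\om}$, $\om\in\Z_+^d$, of cardinality $N_{\om}\asymp2^m$ and a linear map $f\mapsto(x_{\om})$, $x_{\om}\in\R^{J_{\om}}$, with the following property. For all $\overline r\in(0,\infty)^d$ and $1\le p,\theta\le\infty$ this map is an isomorphism of $B^{\overline r}_{p,\theta}(\T^d)$ onto the space of sequences with finite norm $\|(2^{(\overline r,\om)}\|x_{\om}\|_{L_p})\|_{l_\theta}$.
\end{trma}

\begin{Def}
For a subset $M$ of a normed space $X$, the Kolmogorov width $d_n(M,X)$ is the infimum of $\sup_{x\in M}\dist_X(x,V)$ over the subspaces $V\subset X$ with $\dim V\le n$. If $M\not\subset X$, we set $d_n(M,X)=\infty$.
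\end{Def}

The widths of intersections of Sobolev classes were studied by Galeev \cite{gal81} and Vasil'eva \cite{vas_sob}. For a single Besov class in $L_q$, see \cite{gal01} and the survey \cite{dtu}; for the target space $B_{q,1}$, see \cite{pr}. Malykhin \cite{mal21} found the order in the critical case of the univariate classes $B^1_{1,\theta}$ in $L_q$. Critical embeddings of isotropic Besov spaces are considered, for approximation numbers, in \cite{guo}.

The finite-dimensional counterpart of our problem concerns balls in mixed norms. For $2\le q,\sigma<\infty$ it was solved in \cite{vas13,vas_mix}, extending the theorems of Kashin \cite{kashin} and Gluskin \cite{glus}. For other $q,\sigma$ it is solved only in part. Malykhin and Ryutin \cite{mr17,mr_unc,mr_mix} determined when such balls are rigid, that is, badly approximated by subspaces of half the dimension, and discovered a non-rigid exceptional case with $q<\sigma\le2$.

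We turn to the results. Let $s\in\N$, $\overline r_j,\overline l\in(0,\infty)^d$, $1\le p_j,\theta_j,\sigma\le\infty$ and $1\le q<\infty$. We abbreviate
$$
d_n:=d_n\bigl(\cap_{j=1}^sSB^{\overline r_j}_{p_j,\theta_j}(\T^d),\ B^{\overline l}_{q,\sigma}(\T^d)\bigr).
$$
Let $P\subset\R^{d+2}$ be the convex hull of the points $\pi_j=(\overline r_j-\overline l,1/p_j,1/\theta_j)$. A point of $P$ is written as $\pi=(\oa,1/p,1/\theta)$, $\oa=(\alpha_1,\dots,\alpha_d)$. For $0\le\omega\le1$ put
\begin{equation}\label{uv}
u=\min\{q,2\},\quad v=\min\{u,\sigma\},\quad
\frac1{q_\omega}=\frac{1-\omega}q+\frac\omega u,\quad
\frac1{\sigma_\omega}=\frac{1-\omega}\sigma+\frac\omega v,
\end{equation}
$$
A(\pi,\omega)=\min_{1\le i\le d}\alpha_i-\Bigl(\frac1p-\frac1{q_\omega}\Bigr)_+,\qquad
\alpha_0=\max_{\pi\in P}A(\pi,0).
$$
The intersection is precompact exactly when $\alpha_0>0$ (see Theorem \ref{noncomp}). In this case let $\Omega=\{(\pi,\omega)\in P\times[0,1]:A(\pi,\omega)\ge\omega/u\}$ and
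\begin{equation}\label{ab}
\alpha_*=\max_\Omega A,\qquad
\beta_*=\alpha_*+\frac1\sigma-\max_{(\pi,\omega)\in\Omega:\ A(\pi,\omega)=\alpha_*}\ \frac1{\max\{\theta,\sigma_\omega\}}.
\end{equation}

Two more exponents come from the dual problem. For $\om\in\R_+^d$ and $L,\kappa\ge0$ we set
\begin{gather}
f_{\pi,\omega}=-(\oa,\om)+m\Bigl(\frac1p-\frac1{q_\omega}\Bigr)_++\frac\omega u(m+\kappa-L)+\kappa\Bigl(\frac1\sigma-\frac1{\max\{\theta,\sigma_\omega\}}\Bigr),\notag\\
F(\om,L,\kappa)=\min_{\pi\in P,\ 0\le\omega\le1}f_{\pi,\omega}(\om,L,\kappa).\label{F}
\end{gather}
Let $Z(L,\kappa)$ be the set of maximum points of $F(\cdot,L,\kappa)$ on
$$D(L,\kappa)=\{\om\in\R_+^d:m\ge L-\kappa\}.$$

\begin{Sta}\label{geom}
Let $\alpha_0>0$. Then $\alpha_*>0$, $\beta_*\ge0$, and there is $\kappa_0\in(0,1)$ such that the following holds for $L\ge1$, $0\le\kappa\le\kappa_0L$.
\begin{enumerate}
\item $Z(L,\kappa)$ is a non-empty convex polytope, and on it $m\lesssim L$ and $F=-\alpha_*L+\beta_*\kappa$.
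\item $F(\om,L,\kappa)\le-\alpha_*L+\beta_*\kappa-c\dist(\om,Z(L,\kappa))$ for $\om\in D(L,\kappa)$.
\item Put $\mu=\dim Z(1,0)$. The number $\nu_0=\dim Z(1,\kappa)-\mu$ is non-negative and is the same for all $\kappa\in(0,\kappa_0]$.
\item For $\rho\ge1$, at most $C\rho^dL^\mu(1+\kappa)^{\nu_0}$ points of $\Z^d$ lie within distance $\rho$ of $Z(L,\kappa)$. At least $cL^\mu(1+\kappa)^{\nu_0}$ points of $\Z^d\cap D(L,\kappa)$ lie within distance $\sqrt d$ of it.
\end{enumerate}
\end{Sta}

We put $\nu=\nu_0$ if $\mu\ge1$, and $\nu=0$ if $\mu=0$.

\begin{Trm}\label{main}
Let $\alpha_0>0$, and let
\begin{equation}\label{H}
q\ge\min\{2,\sigma\}\qquad\text{or}\qquad\min_{1\le j\le s}p_j>q.
\end{equation}
Then, for $n\ge4$,
\begin{equation}\label{est}
d_n\asymp n^{-\alpha_*}\bigl((\log n)^\mu(\log\log n)^\nu\bigr)^{\beta_*}.
\end{equation}
The lower estimate in \eqref{est} holds without condition \eqref{H}.
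\end{Trm}

Condition \eqref{H} is automatic if $q\ge2$, and also if all $p_j\ge2$.

Suppose that each vector $\overline r_j-\overline l$ has equal coordinates, as in \cite{vas26}. Then $F$ depends on $\om$ only through $m$. Hence $Z(1,\kappa)=\{\om\in\R_+^d:m\in I(\kappa)\}$, where $I(\kappa)$ is a segment or a point, and $\dim Z(1,\kappa)=d-1+\dim I(\kappa)$. This gives the following statement.

\begin{Cor}\label{iso}
Under the conditions of Theorem \ref{main}, let each $\overline r_j-\overline l$ have equal coordinates. Then
\begin{equation}\label{estW}
d_n\asymp n^{-\alpha_*}\bigl(W_n(\log n)^{d-1}\bigr)^{\beta_*}.
\end{equation}
Here $W_n=\log n$ if $I(0)$ is not a point; $W_n=\log\log n$ if $d\ge2$ and $I(0)$ is a point, but $I(\kappa)$ is not a point for small $\kappa>0$; and $W_n=1$ otherwise.
\end{Cor}

The order estimates of \cite{vas26} correspond to $W_n=1$. For one class the answer is completely explicit.

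\begin{Cor}\label{one}
Let $s=1$, $p_1=p$, $\theta_1=\theta$, $\overline r_1-\overline l=(\alpha,\dots,\alpha)$ with $\alpha>(1/p-1/q)_+$, and let \eqref{H} hold. Let $\omega_*$ be the largest $\omega\in[0,1]$ such that $\alpha-(1/p-1/q_\omega)_+\ge\omega/u$. Then \eqref{estW} holds with
$$
\alpha_*=\alpha-\Bigl(\frac1p-\frac1{q_{\omega_*}}\Bigr)_+,\qquad
\beta_*=\alpha_*+\frac1\sigma-\frac1{\max\{\theta,\sigma_{\omega_*}\}}.
$$
We have $W_n=1$, with two exceptions:
\begin{enumerate}
\item if $\alpha_*=\omega_*/u$, $q>u$ and $q_{\omega_*}=\max\{p,u\}$, then $W_n=\log n$;
\item if case {\rm 1} does not occur, $d\ge2$, $\alpha_*=\omega_*/u$, $\sigma>v$ and $\sigma_{\omega_*}=\max\{\theta,v\}$, then $W_n=\log\log n$.
\end{enumerate}
\end{Cor}

\begin{Rem}
Here are two cases with $q,\sigma>2$ that are excluded in \cite{vas26}. If $p\le2$ and $\alpha=1/p$, then
$$d_n\asymp n^{-1/2}(\log n)^{d(1/2+1/\sigma-1/\max\{\theta,2\})}.$$
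If $d\ge2$, $p\ge q$, $\theta<\sigma$ and $2\alpha=\min\bigl\{1,\frac{1/\theta-1/\sigma}{1/2-1/\sigma}\bigr\}$, then
$$d_n\asymp n^{-\alpha}\bigl((\log n)^{d-1}\log\log n\bigr)^{2\alpha/\sigma}.$$
\end{Rem}

The next theorem settles the non-compact case for all $q<\infty$.

\begin{Trm}\label{noncomp}
Let $\alpha_0\le0$. If $A(\pi,0)\ge0$ and $\theta\le\sigma$ for some $\pi\in P$, then $d_n\asymp1$. Otherwise $d_n=\infty$ for all $n$.
\end{Trm}

We can also treat a part of the range where \eqref{H} fails.

\begin{Trm}\label{rigid}
Let $\alpha_0>0$, $q<\sigma\le2$ and $p_j\le q$ for all $j$. Then \eqref{est} holds, provided that we take $v=\sigma$ in \eqref{uv}.
\end{Trm}

\begin{Rem}
For $d\ge2$, $s=1$, $p_1=\theta_1=1$ and equal coordinates, Theorem \ref{rigid} gives $\beta_*=\alpha_*$, whereas \eqref{ab} with $v=q$ gives a smaller number. So \eqref{H} cannot be omitted from Theorem \ref{main}.

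Two cases are not resolved here. The first is $q=\infty$. The second is $q<\min\{2,\sigma\}$, $\min_jp_j\le q$, outside Theorem \ref{rigid}. In the second case we have the lower estimate in \eqref{est} and, by comparison with $\sigma=q$, the upper estimate $n^{-\alpha_*}(\log n)^C$. Thus the power of $n$ is exact there, but the logarithmic factor remains undetermined.
\end{Rem}

In the critical cases many levels $m$ contribute equally, so the reduction to one level used in \cite{vas26} is not sufficient. Instead we prove matching estimates for an arbitrary finite family of blocks $J_{\om}$ of different sizes (Lemmas \ref{up} and \ref{low}). Section 2 contains the proof of Proposition \ref{geom} and the deduction of Corollary \ref{one}. The upper estimates are obtained in \S3, and the lower ones in \S4.

\section{The proof of Proposition \ref{geom}}

We use the minimax theorem for continuous convex--concave functions on a product of convex sets, one of which is compact. We also need Hoffman's error bound.

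\begin{trma}\label{hof}
{\rm (see \cite{hoffman}).} For each matrix $M$ there is a constant $C(M)$ such that, whenever the set $\{y:My\le b\}$ is non-empty, its distance from any point $x$ is at most $C(M)\max_i((Mx-b)_i)_+$.
\end{trma}

The function $f_{\pi,\omega}$ is convex in $(\pi,\omega)$. The equations $1/p=1/q_\omega$ and $1/\theta=1/\sigma_\omega$ cut $P\times[0,1]$ into at most four polytopes, on each of which it is affine. Hence the minimum in \eqref{F} may be taken over the finite set $\mathcal V$ of their vertices. So $F$ is a minimum of finitely many linear forms in $(\om,L,\kappa)$. In particular, it is Lipschitz.

{\it Assertion 1.} Let $\kappa\le L$. The supremum of $f_{\pi,\omega}$ over $D(L,\kappa)$ is infinite if $(\pi,\omega)\notin\Omega$. Otherwise it equals
$$
-A(\pi,\omega)L+B(\pi,\omega)\kappa,\qquad B(\pi,\omega)=A(\pi,\omega)+\frac1\sigma-\frac1{\max\{\theta,\sigma_\omega\}}.
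$$
By the minimax theorem, $\sup_DF=\min_\Omega(-AL+B\kappa)$. The set $\Omega$ is a finite union of polytopes on which $A$ and $B$ are affine, so this minimum is taken over finitely many points. For some $\kappa_1\in(0,1)$ and all $\kappa\le\kappa_1L$ it is therefore found by first maximizing $A$ and then minimizing $B$. The result is $-\alpha_*L+\beta_*\kappa$.

Clearly $\alpha_*\ge\alpha_0>0$. On $\Omega$ we have $B\ge\omega/u+\omega(1/\sigma-1/v)\ge0$, so $\beta_*\ge0$. Taking $\omega=0$ in \eqref{F}, we get $F\le-\alpha_0m+\kappa$. Hence the supremum is attained, and $m\lesssim L$ on $Z(L,\kappa)$.

{\it Assertion 2.} For $\kappa\le\kappa_1L$ the set $Z(L,\kappa)$ is given by the inequalities
\begin{equation}\label{sys}
m_i\ge0,\qquad m\ge L-\kappa,\qquad f_{\pi,\omega}(\om,L,\kappa)\ge-\alpha_*L+\beta_*\kappa\quad((\pi,\omega)\in\mathcal V).
\end{equation}
The matrix of this system in $\om$ does not depend on $L$ and $\kappa$. It remains to apply Theorem \ref{hof}.

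{\it Assertions 3 and 4.} By \eqref{sys}, the set $\{(\om,\kappa):0\le\kappa\le\kappa_1,\ \om\in Z(1,\kappa)\}$ is a convex polytope. Its sections with $0<\kappa<\kappa_1$ meet its relative interior, so their affine hulls are translates of one subspace $U_1$. Let $U_0$ be the subspace parallel to the affine hull of $Z(1,0)$. Put $\kappa_0=\kappa_1/4$. By convexity and homogeneity, for $\kappa\le\kappa_0L$,
$$
Z(L,\kappa)\supset(L-2\kappa/\kappa_1)\,Z(1,0)+(2\kappa/\kappa_1)\,Z(1,\kappa_1/2).
$$
In particular, $U_0\subset U_1$, which proves assertion 3. On the other hand, by \eqref{sys} and Theorem \ref{hof}, $Z(L,\kappa)$ lies in the $C\kappa$-neighborhood of $LZ(1,0)$.

Let $\Pi\subset U_1$ be a rectangular box with $\mu$ edges of length $L$ spanning $U_0$ and $\nu_0$ edges of length $\kappa$. We have shown that $Z(L,\kappa)$ contains a translate of $c\Pi$ and is contained in a translate of $C\Pi$. The upper bound in assertion 4 follows by comparing volumes. For the lower bound, choose $\gtrsim L^\mu(1+\kappa)^{\nu_0}$ points of $Z(L,\kappa)$ at mutual distances greater than $\sqrt d$, and round their coordinates up. \qed

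\medskip
{\bf Deduction of Corollary \ref{one}.} Here $P$ is a point. Both $A$ and $1/\sigma_\omega$ are non-decreasing in $\omega$, which gives $\alpha_*$ and $\beta_*$.

The slope of $f_{\pi,\omega}$ in $m$ is $\omega/u-A(\pi,\omega)$, and it is strictly increasing in $\omega$. Hence $I(\kappa)$ is not a point if and only if $\alpha_*=\omega_*/u$ and $\omega_*$ minimizes $f_{\pi,\omega}(\om,1,\kappa)$ for all $m$ in some interval of $[1-\kappa,\infty)$. Away from the corner points,
$$
\frac{\partial f_{\pi,\omega}}{\partial\omega}=\frac{m+\kappa-1}u-m\Bigl(\frac1u-\frac1q\Bigr)\mathbf 1_{\{q_\omega>p\}}-\kappa\Bigl(\frac1v-\frac1\sigma\Bigr)\mathbf 1_{\{\sigma_\omega>\theta\}}.
$$
This expression is strictly increasing in $m$ and is non-positive at $m=1-\kappa$. Note that $\omega_*>0$. If $\omega_*<1$, the required interval exists exactly when one of the two subtracted terms has a jump at $\omega_*$. If $\omega_*=1$, it exists exactly when one of them is non-zero just to the left of $1$. The first term gives case 1. The second term is present only for $\kappa>0$ and gives case 2. \qed

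\section{Proof of the upper estimates}

We call the sets $J_\gamma$, $\gamma\in\Z_+^d$, and their indices {\it blocks}. Put
$$
\|x\|_\pi=\bigl\|(2^{(\oa,\gamma)}\|x_\gamma\|_{L_p})_\gamma\bigr\|_{l_\theta},\qquad
\|x\|_X=\bigl\|(\|x_\gamma\|_{L_q})_\gamma\bigr\|_{l_\sigma},
$$
and let $K=\{x:\|x\|_{\pi_j}\le1,\ 1\le j\le s\}$. By Theorem \ref{wav}, $d_n\asymp d_n(K,X)$. As in \cite{gal81,vas_mix}, H\"older's inequality gives
\begin{equation}\label{holder}
\|x\|_\pi\le1,\qquad x\in K,\quad\pi\in P.
\end{equation}
For a finite set $\M$ of blocks, $K_\M$ is the coordinate projection of $K$ onto these blocks. Given $n$ and $k$, we set $\Lambda_\gamma=(kN_\gamma/n)^{1/u}k^{1/\sigma-1/v}$ and
\begin{equation}\label{Phi}
\Phi_\gamma(n,k)=\min_{\pi,\omega}\ \Lambda_\gamma^\omega\,2^{-(\oa,\gamma)}N_\gamma^{(1/p-1/q_\omega)_+}k^{(1/\sigma_\omega-1/\theta)_+}.
\end{equation}
This minimum is also attained on $\mathcal V$, and
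\begin{equation}\label{PhiF}
\Phi_\gamma(n,k)\asymp2^{F(\gamma,\log n,\log k)}.
\end{equation}

\begin{trma}\label{ptj}
{\rm (see \cite{ptj}; we state the dual form).} Let $Y$ be $\R^N$ with an arbitrary norm, $B_2^N$ the Euclidean unit ball, and $g$ a standard Gaussian vector. Then $d_n(B_2^N,Y)\le Cn^{-1/2}\,\E\|g\|_Y$ for $n\in\N$, where $C$ is an absolute constant.
\end{trma}

Let \eqref{H} hold. If $q\ge\min\{2,\sigma\}$, put $\tilde u=u$ and $\ell=1$. Otherwise put $\tilde u=\min\{2,p_1,\dots,p_s\}>q$ and fix $\ell\in\N$ with $1/\tilde u+1/\ell\le1/q$. We define
$$\|x\|_E=\bigl\|(\Lambda_\gamma\|x_\gamma\|_{L_{\tilde u}})_\gamma\bigr\|_{l_v},$$
and denote the unit balls of $X$ and $E$ by $B_X$ and $B_E$.

\begin{Lem}\label{ell}
Let \eqref{H} hold, and let $n,k\in\N$, $k\ge2$, $n\ge k^{2\ell+3}$. Let $\M$ consist of at most $k$ blocks, each with $N_\gamma\ge n/k$. Then there is a subspace $V$ with $\dim V\le2\ell n$ such that $\dist_X(x,V)\lesssim\|x\|_E$ for all $x$ supported on $\M$.
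\end{Lem}

\begin{proof}
{\bf Case 1:} $\sigma\le q<2$. Here $u=q$, $v=\sigma$ and $\Lambda_\gamma\ge1$, so we take $V=\{0\}$.

{\bf Case 2:} $q\ge2$, $\sigma<2$. Here $\|x\|_E=(k/n)^{1/2}\|(\|x_\gamma\|_{l_2})\|_{l_\sigma}$. We apply Theorem \ref{ptj} in each block with the dimension $\lceil n/k\rceil$, using that $\E\|g_\gamma\|_{L_q}\lesssim1$.

{\bf Case 3:} $q\ge2$, $\sigma\ge2$. Here $\|x\|_E=k^{1/\sigma}n^{-1/2}\|x\|_{l_2}$. By Theorem \ref{ptj}, it suffices to check that $\E\|g\|_X\lesssim k^{1/\sigma}$. The variable $\|g_\gamma\|_{L_q}^q$ has mean $\lesssim1$ and variance $\lesssim1/N_\gamma$. Therefore
$$\E\max_{\gamma\in\M}\|g_\gamma\|_{L_q}^q\lesssim1+\Bigl(\sum_{\gamma\in\M}N_\gamma^{-1}\Bigr)^{1/2}\le2.$$

{\bf Case 4:} $q<\min\{2,\sigma\}$. Following \cite{mr_mix}, we use a subspace spanned by indicators of groups of coordinates taken from different blocks. To obtain the sharp bound, we take $\ell$ partitions into groups and choose the best one for each coordinate.

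Put $\rho_\gamma=N_\gamma/n\ge1/k$, and let $\|x\|_E\le1$. This means that
\begin{equation}\label{Ed}
\sum_\gamma\rho_\gamma\|x_\gamma\|_{L_{\tilde u}}^q\le k^{-q/\sigma}.
\end{equation}
Let $\mathcal B=\{\gamma:\|x_\gamma\|_{L_{\tilde u}}>k^{-1/\sigma}\}$. Then $\sum_{\gamma\in\mathcal B}\rho_\gamma\le1$, and the part of $x$ outside $\mathcal B$ belongs to $B_X$. So we may discard the blocks with $\rho_\gamma>1$ from $\M$ and assume that $x$ is supported on $\mathcal B$.

We construct $V$ independently of $x$. Take independent uniformly random injections $\varphi_{a,\gamma}:J_\gamma\to\{1,\dots,n\}$, where $1\le a\le\ell$, $\gamma\in\M$. For $i\in J_\beta$, let $\chi_{a,\gamma}(i)$ be the indicator of the event $\varphi_{a,\beta}(i)\in\varphi_{a,\gamma}(J_\gamma)$. In particular, $\chi_{a,\beta}(i)=1$.

Fix $\beta,\gamma_1,\dots,\gamma_\ell\in\M$. The sum $\sum_{i\in J_\beta}\prod_a\chi_{a,\gamma_a}(i)$ has mean $N_\beta\prod_{a:\gamma_a\ne\beta}\rho_{\gamma_a}\ge nk^{-\ell-1}$. Its terms are non-positively correlated, so its variance does not exceed its mean. There are at most $k^{\ell+1}$ such sums. By Chebyshev's inequality, we can fix the injections so that always
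\begin{equation}\label{design}
\frac1{N_\beta}\sum_{i\in J_\beta}\prod_{a=1}^\ell\chi_{a,\gamma_a}(i)\le2\prod_{a:\,\gamma_a\ne\beta}\rho_{\gamma_a}.
\end{equation}
For each $a$, partition all coordinates into groups according to the value of $\varphi_{a,\gamma}$. Let $\Gamma_a(i)$ be the group containing $i$; it meets each block at most once. Let $V$ be spanned by the indicators of all groups. Then $\dim V\le\ell n$.

By the minimax theorem,
$$
\dist_X(x,V)^q=\max_w\ \inf_{z\in V}\ \sum_\gamma w_\gamma\|x_\gamma-z_\gamma\|_{L_q}^q,
$$
where $w\ge0$ runs over the unit ball of $l_{(\sigma/q)'}$. Fix $w$; then $\sum_\gamma w_\gamma\le k^{q/\sigma}$. For $i\in J_\beta$, $\beta\in\mathcal B$, put
$$
Y_a(i)=1+\sum_{\gamma\ne\beta}\chi_{a,\gamma}(i)\Bigl(\mathbf 1_{\mathcal B}(\gamma)+k^{-q/\sigma}\frac{w_\gamma}{\rho_\gamma}\Bigr).
$$
Let $Y(i)=\min_aY_a(i)$, let this minimum be attained at $a(i)$, and write $\Gamma(i)=\Gamma_{a(i)}(i)$. By \eqref{design}, the mean of $\prod_aY_a$ over $J_\beta$ is at most $2\cdot3^\ell$. Hence $\|Y\|_{L_\ell(J_\beta)}\le6$.

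Take $z=\sum_ix_i\mathbf 1_{\Gamma(i)}\in V$. The group $\Gamma(i)$ has at most $Y(i)$ coordinates in the blocks of $\mathcal B$. Splitting the sum according to the value of $a(i)$ and applying H\"older's inequality, we get
$$
|z_j-x_j|^q\le\ell^{q-1}\sum_{i:\ j\in\Gamma(i)\setminus\{i\}}Y(i)^{q-1}|x_i|^q.
$$
Multiply this by $w_\gamma/N_\gamma$, where $j\in J_\gamma$, and sum over $j$. The sum of these weights over $j\in\Gamma(i)\setminus\{i\}$ is at most $k^{q/\sigma}Y(i)/n$. Thus, by H\"older's inequality and \eqref{Ed},
$$
\sum_\gamma w_\gamma\|x_\gamma-z_\gamma\|_{L_q}^q\le\ell^{q-1}k^{q/\sigma}\sum_{\beta\in\mathcal B}\rho_\beta\|Yx_\beta\|_{L_q}^q\le\ell^{q-1}6^q.\qedhere
$$
\end{proof}

\begin{Lem}\label{up}
Let \eqref{H} hold, and let $n,k\in\N$, $k\ge2$, $n\ge k^{2\ell+3}$, $\#\M\le k$. Then
$$
d_{3\ell n}(K_\M,X)\lesssim\Phi:=\max\{\Phi_\gamma(n,k):\gamma\in\M,\ N_\gamma\ge n/k\},
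$$
where $\max\varnothing=0$.
\end{Lem}

\begin{proof}
The blocks with $N_\gamma<n/k$ have at most $n$ coordinates in total, and we add them to the approximating subspace. We divide the other blocks into at most $\#\mathcal V$ families, according to a point $(\pi,\omega)\in\mathcal V$ where the minimum in \eqref{Phi} is attained. By Lemma \ref{ell}, it suffices to show that each $x\in K$ supported on one family belongs to $\Phi\cdot(B_X+B_E)$.

Let $a_\gamma=\|x_\gamma\|_{L_{q_\omega}}$; in Case 4, where $q_\omega=q$, take $a_\gamma=\|x_\gamma\|_{L_{\tilde u}}$ instead. In all cases $a_\gamma\le N_\gamma^{(1/p-1/q_\omega)_+}\|x_\gamma\|_{L_p}$. Put $b_\gamma=\Lambda_\gamma^\omega a_\gamma/\Phi$. By \eqref{holder} and \eqref{Phi}, $\|b\|_{l_{\sigma_\omega}}\le1$.

If $\omega=0$, this gives $x\in\Phi B_X$. Otherwise we set, on the non-zero blocks,
$$
x^0_\gamma=b_\gamma^{\sigma_\omega/\sigma}(|x_\gamma|/a_\gamma)^{q_\omega/q},\qquad
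x^1_\gamma=\Lambda_\gamma^{-1}b_\gamma^{\sigma_\omega/v}(|x_\gamma|/a_\gamma)^{q_\omega/u}.
$$
Then $x^0\in B_X$, $x^1\in B_E$, and coordinatewise $|x|/\Phi=(x^0)^{1-\omega}(x^1)^\omega\le x^0+x^1$. Both balls are invariant under decreasing the moduli of the coordinates, so the claim follows.
\end{proof}

{\bf The upper estimate in Theorem \ref{main}.} Let $n$ be large. Put
\begin{equation}\label{kn}
k_n=(\log n)^\mu(\log\log n)^\nu,\qquad L=\log n,\qquad\kappa=\log k_n.
\end{equation}
Then $\kappa\le\kappa_0L$ and
\begin{equation}\label{self}
L^\mu(1+\kappa)^{\nu_0}\asymp k_n.
\end{equation}
Indeed, $\kappa=0$ if $\mu=0$, and $1+\kappa\asymp\log\log n$ if $\mu\ge1$.

Let $C_1$ be a large constant. For $1\le j\le C_1L$ let
$$\M_j=\{\om\in\Z_+^d:j-1\le\dist(\om,Z(L,\kappa))<j\}.$$
By Proposition \ref{geom} and \eqref{self}, $\#\M_j\le k^{(j)}:=\lceil Cj^dk_n\rceil$, where $C\ge2$. Put $n^{(j)}=\lceil n/j^2\rceil$. Since $k^{(j)}$ is bounded by a power of $\log n$, Lemma \ref{up} applies to $\M_j$, $n^{(j)}$, $k^{(j)}$.

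If $\om\in\M_j$ and $N_{\om}\ge n^{(j)}/k^{(j)}$, then $\om$ lies within distance $C\log(2j)$ of $D(L,\kappa)$. By \eqref{PhiF}, the Lipschitz property of $F$ and assertion 2 of Proposition \ref{geom},
$$
\Phi_{\om}(n^{(j)},k^{(j)})\lesssim j^C2^{-cj}\,n^{-\alpha_*}k_n^{\beta_*}.
$$
The sum of these bounds over $j$ is $\lesssim n^{-\alpha_*}k_n^{\beta_*}$, and the total dimension is $3\ell\sum_jn^{(j)}\lesssim n$.

All remaining blocks have $m\ge C_1L/2$. For $x\in K$ we have $\|x_{\om}\|_{L_q}\lesssim2^{-\alpha_0m}$ by \eqref{holder}. So these blocks contribute $\lesssim n^{-\alpha_0C_1/4}\le n^{-\alpha_*}$. Thus $d_{\lceil Cn\rceil}\lesssim n^{-\alpha_*}k_n^{\beta_*}$. The right-hand side keeps its order when $n$ is multiplied by a constant, and $K$ is bounded in $X$. Hence the estimate holds for all $n\ge4$.

\medskip
{\bf The upper estimate in Theorem \ref{rigid}.} Take $u=\tilde u=q$, $v=\sigma$ and $\ell=1$. Then Lemma \ref{ell} holds with $V=\{0\}$, as in Case 1. The proofs of Proposition \ref{geom}, Lemma \ref{up} and the preceding estimate do not change.

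\section{Proof of the lower estimates}

In this section \eqref{H} is not assumed. The main step is the following converse of Lemma \ref{up}.

\begin{Lem}\label{low}
There is $c>0$ such that, if $\#\M=k$, $n\ge1$ is real and $N_\gamma\ge n/k$ for all $\gamma\in\M$, then
$$d_{\lfloor cn\rfloor}(K,X)\ge c\min_{\gamma\in\M}\Phi_\gamma(n,k).$$
\end{Lem}

We first collect the tools.

\begin{trma}\label{sauer}
{\rm (see \cite{sauer}).} Let $V\subset\R^N$ be a subspace of dimension at most $r$, $1\le r\le N$. Then there are at most $(3N/r)^r$ different sets $\{i:\xi_i>0\}$, $\xi\in V$.
\end{trma}

\begin{trma}\label{ros}
{\rm (see \cite{rosenthal}).} For independent random variables $\xi_i\ge0$ and $w\ge1$,
$$\E\Bigl(\sum\xi_i\Bigr)^w\le C(w)\Bigl(\Bigl(\sum\E\xi_i\Bigr)^w+\sum\E\xi_i^w\Bigr).$$
\end{trma}

\begin{trma}\label{roy}
{\rm (see \cite{royen}).} The standard Gaussian measure of an intersection of finitely many closed convex origin-symmetric sets is at least the product of their measures.
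\end{trma}

\begin{trma}\label{bf}
{\rm (Beck--Fiala rounding, see \cite{bf}).} Let $M$ be a non-negative matrix with column sums at most $2$, and let $y\in[0,1]^N$. Then there is $\chi\in\{0,1\}^N$ such that $\|M(\chi-y)\|_{l_\infty}\le2$ and $\chi_i=y_i$ whenever $y_i\in\{0,1\}$.
\end{trma}

We recall the argument for this form of the theorem. The rows whose sum over the fractional coordinates exceeds $2$ are fewer than these coordinates. So we can move the fractional coordinates, preserving the values of these rows, until one more coordinate reaches $0$ or $1$; then we repeat. After a row ceases to be preserved, its value changes by at most $2$.

The next lemma is a change of density in the spirit of Lewis \cite{lewis}.

\begin{Lem}\label{flat}
Let $V\subset\R^N$ be a subspace, and let $\lambda_1,\dots,\lambda_N>0$. There are a matrix $T$ and a set $G$ of indices such that $y-Ty\perp V$ for all $y$, $\sum_{i\notin G}\lambda_i\le\dim V$, and
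$$
\sum_jT_{ji}^2\le\lambda_i\quad(i\in G),\qquad\sum_{i\in G}T_{ji}^2\le\lambda_j\quad(1\le j\le N).
$$
\end{Lem}

\begin{proof}
We may assume that $V\ne\{0\}$. Let the columns of $U$ form a basis of $V$, and let $W=\operatorname{diag}(w)$. The function $\ln\det(U^\top WU)+\sum_i\lambda_i/w_i$ tends to $+\infty$ as $\min w_i\to0$, so it attains its minimum on $(0,1]^N$. At a minimum point consider the orthogonal projection
$$Q=W^{1/2}U(U^\top WU)^{-1}U^\top W^{1/2}.$$
The derivative in $w_i$ equals $Q_{ii}/w_i-\lambda_i/w_i^2$. Hence $w_iQ_{ii}\le\lambda_i$, with equality if $w_i<1$.

Put $G=\{i:w_i=1\}$ and $T=W^{1/2}QW^{-1/2}$. Then $U^\top T=U^\top$ and $\sum_{i\notin G}\lambda_i\le\operatorname{tr}Q=\dim V$. For $i\in G$ we have $T_{ji}^2=w_jQ_{ji}^2$. It remains to use the identity $\sum_jQ_{ji}^2=Q_{ii}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{low}]
Projecting, we may work in the coordinates of $\M$. Put $\Phi=\frac12\min_{\gamma\in\M}\Phi_\gamma(n,k)$. For a subspace $V$ let
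$$\Delta=\Phi^{-1}\sup_{x\in K_\M}\dist_X(x,V).$$
We have to show that $\Delta\gtrsim1$ if $\dim V\le cn$. As in Gluskin's method \cite{glus}, we test $V$ on vectors with random signs and supports. A parameter of a block is also written with the index $i$ of any of its coordinates.

\medskip
{\bf Choice of test vectors.} The expression minimized in \eqref{Phi} is the maximum of
\begin{equation}\label{Psi}
\Lambda_\gamma^\omega\,2^{-(\oa,\gamma)}(t/N_\gamma)^{1/q_\omega-1/p}\,b^{1/\sigma_\omega-1/\theta}
\end{equation}
over $1\le t\le N_\gamma$, $1\le b\le k$. The logarithm of \eqref{Psi} is affine in $(\pi,\omega)$ and in $(\log t,\log b)$. We apply the minimax theorem and round $t$ up. This gives an integer $t_\gamma$ and a real $b_\gamma$ for which \eqref{Psi} is at least $\Phi$ for all $(\pi,\omega)$. If $\sigma=1$, then \eqref{Psi} is non-decreasing in $b$, and we take $b_\gamma=k$.

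There is $h_\gamma>0$ such that
\begin{gather}
\Phi\,2^{(\overline r_j-\overline l,\gamma)}h_\gamma(t_\gamma/N_\gamma)^{1/p_j}b_\gamma^{1/\theta_j}\le1,\qquad1\le j\le s,\label{cK}\\
h_\gamma(t_\gamma/N_\gamma)^{1/q}b_\gamma^{1/\sigma}\ge1,\label{cX}\\
\Bigl(\frac n{kN_\gamma}\Bigr)^{1/u}\le k^{1/\sigma-1/v}h_\gamma(t_\gamma/N_\gamma)^{1/u}b_\gamma^{1/v}\le1.\label{cE}
\end{gather}
Indeed, take the largest $h_\gamma$ satisfying \eqref{cK}, and an index $j$ for which equality holds. The pairs $(\pi_j,0)$ and $(\pi_j,1)$ in \eqref{Psi} give \eqref{cX} and the left inequality in \eqref{cE}. If the right inequality fails, decrease $h_\gamma$ until it becomes an equality. The left one then holds because $n\le kN_\gamma$, and the left-hand side of \eqref{cX} becomes $(k/b_\gamma)^{1/v-1/\sigma}(N_\gamma/t_\gamma)^{1/u-1/q}\ge1$.

A {\it test vector} is supported on a set $\A\subset\M$ of {\it active} blocks. In an active block $\gamma$ it has at most $8t_\gamma$ non-zero entries, all equal to $\pm h_\gamma$. Put $R=1+\sum_{\gamma\in\A}1/b_\gamma$. By \eqref{cK}, we have $\Phi x/(8R)\in K$, whence
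\begin{equation}\label{test}
\dist_X(x,V)\le8R\Delta.
\end{equation}
If the blocks are active independently with probabilities at most $b_\gamma/k$, then $\E\exp R\le\exp3$. So every fixed moment of $R$ is bounded by a constant.

\medskip
{\bf Case 1:} $\sigma\ge u$, so that $v=u$. Let $\eta\in(0,1/4]$ be a small constant. Make the blocks active independently with probabilities $\eta b_\gamma/k$. In each active block choose $t_\gamma$ coordinates uniformly at random and give them independent random signs. For the resulting test vector $x$ put
$$
\tau=k^{-1/\sigma},\qquad\delta_i=\Pb(x_i\ne0)=\frac{\eta b_it_i}{kN_i},\qquad\varrho_i=\delta_i(h_i/\tau)^u.
$$
By \eqref{cX} and \eqref{cE}, $h_i\ge\tau$ and $\eta n/(kN_i)\le\varrho_i\le\eta$.

Let $z=z(x)\in V$ be a best approximation of $x$, chosen so that $z(-x)=-z(x)$, and let $e=x-z$. We give the coordinates the weights $1/(kN_i)$, whose sum is $1$. Since $u\le q$ and $u\le\sigma$, inequality \eqref{test} gives
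$$
\sum_i\frac{\E|e_i|^u}{kN_i}=\frac1k\sum_\gamma\E\|e_\gamma\|_{L_u}^u\le\tau^u\,\E\|e\|_X^u\lesssim\tau^u\Delta^u.
$$
By \eqref{cX}, the mean of $|e_i|$ over the support of $x_\gamma$ is at most
$$(N_\gamma/t_\gamma)^{1/q}\|e_\gamma\|_{L_q}\le h_\gamma b_\gamma^{1/\sigma}\|e_\gamma\|_{L_q}.$$
Therefore
$$
\sum_i\frac{\E(|e_i|\mid x_i\ne0)}{kN_ih_i}\le\frac1\eta\,\E\sum_{\gamma\in\A}b_\gamma^{1/\sigma-1}\|e_\gamma\|_{L_q}\le\frac1\eta\,\E R\|e\|_X\lesssim\frac\Delta\eta.
$$
Suppose that $\Delta$ is less than a sufficiently small constant depending on $\eta$. By Markov's inequality, there is a set $G$ of coordinates of weight at least $1/2$ on which $\E|e_i|^u\le\eta\tau^u$ and $\E(|e_i|\mid x_i\ne0)\le\eta h_i$. Since $\E|x_i|^u=\varrho_i\tau^u$, we obtain
\begin{equation}\label{good}
\E|z_i|^u\le4\eta\tau^u,\quad\E(|e_i|\mid x_i\ne0)\le\eta h_i\quad(i\in G),\qquad\sum_{i\in G}\varrho_i\ge\frac{\eta n}2.
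\end{equation}
It remains to deduce that $\dim V\gtrsim\sum_{i\in G}\varrho_i$.

\smallskip
{\it Subcase $u=2$.} The variables $\hat x_j=x_j/(\tau\varrho_j^{1/2})$ are orthonormal. The matrix
$$M_{ij}=\varrho_i^{1/2}\tau^{-1}\E z_i\hat x_j,\qquad i,j\in G,$$
has rank at most $\dim V$. By \eqref{good} and Bessel's inequality, $M_{ii}\ge(1-\eta)\varrho_i$ and $\sum_jM_{ij}^2\le4\eta\varrho_i$. The claim follows from the inequality $(\operatorname{tr}M)^2\le\operatorname{rank}M\cdot\sum_{i,j}M_{ij}^2$.

\smallskip
{\it Subcase $u<2$.} We superpose independent copies, as in the series representation of stable laws \cite{lepage}, and count sign patterns (compare \cite{mal_rig}). Put $n_i=\lfloor(h_i/\tau)^u\rfloor\ge1$; then $\varrho_i/2\le n_i\delta_i\le\eta$. Let $(x^a,z^a,e^a)$, $1\le a\le\max_in_i$, be independent copies of $(x,z,e)$, and let
$$
\xi=\sum_aa^{-1/u}z^a\in V,\qquad S=\{i\in G:x_i^a\ne0\text{ for some }a\le n_i\}.
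$$
Then
$$\E\#S\ge\frac12\sum_{i\in G}n_i\delta_i\ge\frac14\sum_{i\in G}\varrho_i.$$
For $i\in S$ let $\varepsilon_i$ be the sign of the first non-zero $x_i^a$. Let $Y$ be the number of $i\in S$ with $\varepsilon_i\xi_i\le0$. We estimate $\E Y$ from both sides.

Since $u<2$, we have $\sum_{a\ge1}\min\{1,(y/a)^{2/u}\}\lesssim y$ for all $y>0$. The variables $z_i^a$ are independent and symmetric. Truncation, Chebyshev's inequality and \eqref{good} give, for $i\in G$ and each $a$,
$$
\Pb\Bigl(\Bigl|\sum_{a'\ne a}(a')^{-1/u}z_i^{a'}\Bigr|\ge\frac\tau2\Bigr)\le\sum_{a'}\E\min\Bigl\{1,\frac{4z_i^2}{(a')^{2/u}\tau^2}\Bigr\}\lesssim\tau^{-u}\E|z_i|^u\lesssim\eta.
$$
The event on the left is independent of $x^a$. Suppose that the first non-zero $x_i^a$ has $a\le n_i$ and that $\varepsilon_i\xi_i\le0$. Since $a^{-1/u}h_i\ge\tau$, either this event occurs or $|e_i^a|>h_i/2$. By \eqref{good}, the latter has conditional probability at most $2\eta$ given $x_i^a\ne0$. Summing over $a\le n_i$ and $i\in G$, we get
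$$\E Y\le C\eta\sum_{i\in G}n_i\delta_i\le\frac18\,\E\#S,$$
if $\eta$ is small enough.

Now condition on the supports of all $x^a$. Then $S$ is fixed and the $\varepsilon_i$ are independent random signs. By Hoeffding's inequality, a fixed sign pattern agrees with $\varepsilon$ in at least $\frac34\#S$ places with probability at most $\exp(-\#S/8)$. By Theorem \ref{sauer}, there is an absolute constant $C_2$ such that, if $\#S\ge C_2\dim V$, then $Y\ge\frac14\#S$ with probability at least $3/4$. (For $V=\{0\}$ this is trivial.) Hence
$$\E Y\ge\frac3{16}(\E\#S-C_2\dim V).$$
The two estimates give $\E\#S\le3C_2\dim V$, which completes Case 1.

\medskip
{\bf Case 2:} $\sigma<u$, so that $v=\sigma$ and $2\le u'<\sigma'\le\infty$. Multiply the coordinates in the block $\gamma$ by $N_\gamma^{-1/u}$, and use the standard inner product in the new coordinates. Write $\|x\|_{u,\sigma}=\|(\|x_\gamma\|_{l_u})\|_{l_\sigma}$. The norm dual to that of $X$ is now
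$$
\|y\|_*=\bigl\|(N_\gamma^{1/q-1/u}\|y_\gamma\|_{l_{q'}})\bigr\|_{l_{\sigma'}}\le\|y\|_{u',\sigma'}.
$$
Test vectors have the entries $\pm\tilde h_\gamma$, where $\tilde h_\gamma=h_\gamma N_\gamma^{-1/u}$. By the right inequality in \eqref{cE}, they satisfy $\|x\|_{u,\sigma}\le8R$. Put $H_\gamma=1/(b_\gamma t_\gamma\tilde h_\gamma)$. Then
\begin{equation}\label{Hb}
N_\gamma^{1/q-1/u}H_\gamma t_\gamma^{1/q'}\le b_\gamma^{-1/\sigma'},\qquad
\frac n{kN_\gamma}\,H_\gamma^{u'}t_\gamma\le b_\gamma^{-u'/\sigma'}.
\end{equation}
The first inequality is \eqref{cX}. The second is the left inequality in \eqref{cE} if $u=2$, and it follows from the first if $u=q$.

Let $\epsilon\in(0,1)$ be a small constant and $\dim V\le\epsilon n/4$. Apply Lemma \ref{flat} with $\lambda_i=\epsilon n/(kN_i)\le1$. Since $y-Ty\perp V$, inequality \eqref{test} gives, for each test vector $x$ and each $y$,
\begin{equation}\label{basic}
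(x,y)=(x,y-Ty)+(x,Ty)\le8R\bigl(\Delta\|y\|_*+(1+\Delta)\|Ty\|_{u',\sigma'}\bigr).
\end{equation}
Put $G_\beta=G\cap J_\beta$. We call a block $\beta$ {\it good} if $\#G_\beta\ge N_\beta/2$. Since $\sum_{i\notin G}\lambda_i\le\epsilon n/4$, at least $k/2$ blocks are good. Below $\beta$ runs over the good blocks and $\gamma$ over all of $\M$.

For $i\in G_\beta$ let $\zeta_{\gamma,i}=H_\beta^{u'}\sum_{j\in J_\gamma}T_{ji}^2$. Lemma \ref{flat} and \eqref{Hb} yield
\begin{gather}
\sum_\gamma\zeta_{\gamma,i}\le\frac{\epsilon\,b_\beta^{-u'/\sigma'}}{t_\beta},\label{col}\\
\sum_\beta\frac{b_\beta t_\beta}{kN_\beta}\sum_{i\in G_\beta}\zeta_{\gamma,i}\le\frac{k^{1-u'/\sigma'}}n\sum_{j\in J_\gamma}\lambda_j=\epsilon\,k^{-u'/\sigma'}.\label{row}
\end{gather}

We shall choose a set $\A$ of good blocks and subsets $S_\beta\subset G_\beta$ with $t_\beta/2\le\#S_\beta\le8t_\beta$. Let $S=\cup_{\beta\in\A}S_\beta$, and let $g_i$ be independent standard Gaussian variables. Put $y_i=H_ig_i$ and $x_i=\tilde h_i\operatorname{sgn}g_i$ on $S$, and $x_i=y_i=0$ elsewhere. Then
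\begin{equation}\label{pair}
(x,y)=\sum_{\beta\in\A}\frac1{b_\beta t_\beta}\sum_{i\in S_\beta}|g_i|.
\end{equation}
The variable $(Ty)_j$ is Gaussian with variance $\sum_{i\in S}T_{ji}^2H_i^2$. Since $\sum_{i\in S}T_{ji}^2\le1$, Jensen's inequality shows that the power $u'/2$ of this variance is at most $\sum_{i\in S}T_{ji}^2H_i^{u'}$. Put $Y_\gamma=\sum_{i\in S}\zeta_{\gamma,i}$. By Minkowski's inequality and \eqref{Hb}, for each fixed finite $w\ge u'$,
\begin{equation}\label{mom}
\E_g\|(Ty)_\gamma\|_{l_{u'}}^w\lesssim Y_\gamma^{w/u'},\qquad
\E_g\bigl(N_\beta^{1/q-1/u}\|y_\beta\|_{l_{q'}}\bigr)^w\lesssim b_\beta^{-w/\sigma'}.
\end{equation}

\smallskip
{\it Subcase $\sigma>1$.} Make the good blocks active independently with probabilities $b_\beta/k$. Let $S_\beta$ be independent uniformly random subsets of $G_\beta$ of cardinality $\lceil t_\beta/2\rceil$. A coordinate $i\in G_\beta$ then belongs to $S$ with probability at most $2b_\beta t_\beta/(kN_\beta)$. By \eqref{row}, $\E Y_\gamma\le2\epsilon k^{-u'/\sigma'}$.

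Each $Y_\gamma$ is a sum of independent contributions of the blocks $\beta$. By \eqref{col}, the contributions of one active block $\beta$ to all the $Y_\gamma$ add up to at most $\epsilon b_\beta^{-u'/\sigma'}$. Theorem \ref{ros} gives
$$
\sum_\gamma\E Y_\gamma^{\sigma'/u'}\lesssim k\cdot\frac{\epsilon^{\sigma'/u'}}k+\sum_\beta\frac{b_\beta}k\cdot\frac{\epsilon^{\sigma'/u'}}{b_\beta}\lesssim\epsilon^{\sigma'/u'}.
$$
By \eqref{mom} with $w=\sigma'$, we get $\E\|Ty\|_{u',\sigma'}^{\sigma'}\lesssim\epsilon^{\sigma'/u'}$ and $\E\|y\|_*^{\sigma'}\lesssim1$. By \eqref{pair}, $\E(x,y)\gtrsim1$. Taking expectations in \eqref{basic} and using H\"older's inequality, we obtain
\begin{equation}\label{final}
1\lesssim\Delta+(1+\Delta)\epsilon^{1/u'},
\end{equation}
with a constant independent of $\epsilon$. For small $\epsilon$ this implies $\Delta\gtrsim1$.

\smallskip
{\it Subcase $\sigma=1$.} Here $b_\beta=k$ and $\sigma'=\infty$. We make all good blocks active, so $R\le2$. Consider the matrix whose columns are indexed by $i\in\cup_\beta G_\beta$ and whose rows are $(\zeta_{\gamma,i}/\epsilon)_i$ and $(\mathbf 1_{G_\beta}(i)/t_\beta)_i$. By \eqref{col}, its column sums are at most $2$.

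Apply Theorem \ref{bf} to the vector with the coordinates $\min\{1,6t_i/N_i\}$, and let $S$ be the support of $\chi$. By \eqref{row}, we get $Y_\gamma\le8\epsilon$ for all $\gamma$. Also $\#S_\beta\le8t_\beta$, and either $\#S_\beta\ge t_\beta$ or $S_\beta=G_\beta$. In both cases $\#S_\beta\ge t_\beta/2$.

We now choose one value of $g$ by a Gaussian measure argument; compare the treatment of products of octahedra in \cite{mr17}. By \eqref{mom} with $w=u'$, for a suitable $C$ each of the conditions
$$
\|(Ty)_\gamma\|_{l_{u'}}\le C\epsilon^{1/u'},\qquad N_\beta^{1/q-1/u}\|y_\beta\|_{l_{q'}}\le C
$$
defines a symmetric convex set of Gaussian measure at least $1/2$. There are at most $2k$ such sets. By Theorem \ref{roy}, all the conditions hold simultaneously with probability at least $4^{-k}$.

On the other hand, by \eqref{pair} and the inequalities of Markov and Jensen,
\begin{multline*}
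\Pb\Bigl((x,y)\le\frac1{512}\Bigr)\le\exp(k)\prod_\beta\E\exp\Bigl(-\frac{512}{t_\beta}\sum_{i\in S_\beta}|g_i|\Bigr)\\
\le\exp(k)\bigl(\E\exp(-256|g_1|)\bigr)^{k/2}\le\exp(k)\,16^{-k}<4^{-k}.
\end{multline*}
Hence, for some $g$, we have $(x,y)>1/512$, $\|y\|_*\le C$ and $\|Ty\|_{u',\infty}\le C\epsilon^{1/u'}$. Now \eqref{basic} again gives \eqref{final}, and the lemma is proved.
\end{proof}

{\bf The lower estimate in Theorem \ref{main}.} Let $n$ be large, and let $k_n$, $L$, $\kappa$ be as in \eqref{kn}. Let $\M$ be the set of points of $\Z^d\cap D(L,\kappa)$ within distance $\sqrt d$ of $Z(L,\kappa)$. By Proposition \ref{geom} and \eqref{self}, $k:=\#\M\asymp k_n$.

For $\gamma\in\M$ we have $N_\gamma\gtrsim n/k_n$. So $N_\gamma\ge n'/k$ for some $n'\asymp n$. By \eqref{PhiF}, the Lipschitz property of $F$ and assertion 1 of Proposition \ref{geom},
$$\Phi_\gamma(n',k)\asymp n^{-\alpha_*}k_n^{\beta_*},\qquad\gamma\in\M.$$
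Lemma \ref{low} gives $d_{\lfloor cn\rfloor}\gtrsim n^{-\alpha_*}k_n^{\beta_*}$. Since $d_n$ is non-increasing, the required estimate follows for all $n\ge4$.

\medskip
{\bf The lower estimate in Theorem \ref{rigid}.} The norm of $X$ dominates, up to a constant, the norm
$$\bigl\|(2^{-m(1/q-1/2)}\|x_{\om}\|_{L_2})\bigr\|_{l_\sigma}.$$
Apply the lower estimate just proved, in its sequence form, to this norm. This replaces $q$ by $2$ and adds $1/q-1/2$ to all $\alpha_i$; the number $\alpha_0$ does not change. Since $p\le q$ on $P$, the corresponding function \eqref{F} is equal on $D(L,\kappa)$ to
$$
\min_{\pi\in P}\Bigl(-(\oa,\om)+m\Bigl(\frac1p-\frac1q\Bigr)+\kappa\Bigl(\frac1\sigma-\frac1\theta\Bigr)_+\Bigr).
$$
The same is true for the original parameters with $v=\sigma$. By Proposition \ref{geom}, the numbers $\alpha_*$, $\beta_*$, $\mu$, $\nu$ in the two problems coincide.

\medskip
{\bf Proof of Theorem \ref{noncomp}.} Put $F_0(\om,\kappa)=\min_{\pi\in P}f_{\pi,0}$. This function does not depend on $L$. It is Lipschitz, concave and positively homogeneous, hence superadditive. If $m\ge q(L+\kappa)$, then $f_{\pi,\omega}$ is non-decreasing in $\omega$, so $F=F_0$. By the minimax theorem, there is $\om^0\in\R_+^d$ with $m^0=1$ and $F_0(\om^0,0)=-\alpha_0\ge0$.

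Fix $n$ and any $(\om^1,\kappa^1)\in\R_+^{d+1}$, and let $k=\lceil2^{\kappa^1}\rceil$. Choose $k$ different blocks within distance $\sqrt d$ of the ray $\{\om^1+t\om^0:t\ge0\}$ and sufficiently far from the origin. Superadditivity, \eqref{PhiF} and Lemma \ref{low} give
\begin{equation}\label{ray}
d_{\lfloor cn\rfloor}\gtrsim2^{F_0(\om^1,\kappa^1)},
\end{equation}
with a constant independent of $n$, $\om^1$ and $\kappa^1$. In particular, $d_n\gtrsim1$ for all $n$.

If some $\pi\in P$ satisfies $A(\pi,0)\ge0$ and $\theta\le\sigma$, then $K$ is bounded in $X$ by \eqref{holder}, and $d_n\asymp1$. Otherwise the minimax theorem yields
$$
\max_{m+\kappa=1}F_0(\om,\kappa)=\min_{\pi\in P}\max\Bigl\{-A(\pi,0),\Bigl(\frac1\sigma-\frac1\theta\Bigr)_+\Bigr\}>0.
$$
By homogeneity, $F_0$ is unbounded from above, and \eqref{ray} shows that $d_n=\infty$ for all $n$. \qed

\end{document}
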